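\documentclass[12pt]{amsart}
\usepackage{fullpage,url,amssymb}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Lbar}{{\overline{L}}}
\newcommand{\calF}{{\mathcal F}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\tensor}{\otimes}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Trd}{Trd}
\DeclareMathOperator{\Nrd}{Nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of uniform definability]{A short proof of Poonen's
definability theorems for finitely generated fields}
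\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Poonen's theorems that, in finitely generated
fields, characteristic~$0$, the prime subfield, the field of constants, and
algebraic dependence are uniformly first-order definable. One criterion for
algebraic dependence serves in every characteristic. The counting arguments
previously needed in characteristic~$p$ are replaced by the separability of
the polynomials $u^{p^m}-u$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

\subsection{The theorems}

To say that a field has characteristic~$0$, or that some of its elements are
algebraically independent, is to assert infinitely many inequations. Over
arbitrary fields, neither list can be replaced by one first-order condition.
B.~Poonen~\cite{Poo07} discovered that both can be, if the field is finitely
generated over its prime subfield. Our purpose is to give a simpler proof of
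his four main theorems.

All formulas and sentences below are first-order, in the language of rings.
For a field $K$, we write $p \ge 0$ for the characteristic, $\F$ for the
\defi{prime subfield}, and $k$ for the \defi{field of constants}, which
consists of the elements of $K$ algebraic over $\F$.

\begin{theorem}\label{T:characteristic}
Some sentence holds in every finitely generated field of characteristic~$0$
and fails in every field of positive characteristic, finitely generated or
not.
\end{theorem}

\begin{theorem}\label{T:prime}
A single formula defines $\F$ in every infinite finitely generated field~$K$.
\end{theorem}

\begin{theorem}\label{T:constants}
A single formula defines $k$ in every finitely generated field~$K$.
\end{theorem}

\begin{theorem}\label{T:dependence}
Let $n \in \N$. A single formula defines, in every finitely generated
field~$K$, the set of $(t_1,\ldots,t_n) \in K^n$ that are algebraically
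dependent over $\F$ (equivalently, over~$k$).
\end{theorem}

\subsection{Comparison with the original proof}

As in~\cite{Poo07}, the main task is to define the relatively algebraically
closed global subfields $L$ of $K$. We keep two tools from that paper: an
elliptic curve produces a definable infinite subset of $L$, and a diagonal
form built from $t-s$ and two auxiliary elements $a,b \in L$ tests whether
$t \in L$. For $t \notin L$, one has to make the form in $a$ and $b$
anisotropic over a finite extension $L'$ of $L$, the residue field at a zero
of $t-s$.

In characteristic~$0$, Poonen finds $a$ and $b$ by $\ell$-adic approximation.
The density statement behind this fails in characteristic~$p$, and there he
takes $b$ to be a constant, fixed in advance. He must then produce a point
whose residue field contains no square root (or cube root) of~$b$. This
occupies most of \cite[\S4]{Poo07}. It involves estimates for prime factors of
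generalized Mersenne numbers, Lenstra's theorem on the module structure of
$E(\F_{q^\ell})$, Honda--Tate theory, and two point counts based on the Weil
conjectures.

Our observation is that density is much more than is needed. Say $p \ne 2$.
It is enough that the definable set contain an element of odd valuation at
almost every place. This property survives in every $L'$, so $b$ and then $a$
can be chosen after $L'$ is known. In characteristic~$p$, the elements
$u^{p^m}-u$ visibly have the property. All the arguments just listed
disappear, and the three anisotropy arguments of
\cite[Lemmas 3.5, 4.8, 5.2]{Poo07} become the one
Proposition~\ref{P:criterion}.

That proposition also tells us which of our candidates for $L$ are correct, so
we do not need Pop's sentences for the Kronecker dimension. We use Rumely's
definability theory for global fields only for Theorem~\ref{T:prime}.

\subsection{Structure of this paper}

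Section~\ref{S:previous} credits the ideas that we borrow and states the
results that we quote. Section~\ref{S:criterion} proves the criterion for
algebraic dependence, and Section~\ref{S:global} applies it to define the
fields $L$. Section~\ref{S:roots} gives a formula that will detect both the
characteristic and the constants. The theorems are deduced in
Section~\ref{S:proofs}. The appendix proves two standard lemmas on diagonal
forms.

\section{Previous work}\label{S:previous}

The only earlier proof of the four theorems known to us is that
of~\cite{Poo07}. Later work, such as \cite{DP23} and~\cite{DFI26}, takes the
results of that paper as input. We use none of them, but we do use several
known ideas.

Testing algebraic dependence with Pfister forms is due to
F.~Pop~\cite{Pop02}. The forms below, including the cubic ones in
characteristic~$2$, are Poonen's. So is the use of a ramified quadratic twist
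that gains no points in passing from $L$ to $K$ \cite[Lemma~4.7]{Poo07};
compare L.~Moret-Bailly~\cite{MB05}. The $\ell$-adic argument in
Lemma~\ref{L:rich} goes back to J.~Denef~\cite{Den78} and to K.~H.~Kim and
F.~W.~Roush~\cite{KR95}. The Frobenius points in that lemma appear in the work
of K.~Eisentr\"ager and A.~Shlapentokh \cite[\S4]{ES09}, and the elements
$u^{p^m}-u$ are familiar from T.~Pheidas's solution of Hilbert's tenth problem
for $\F_q(u)$~\cite{Phe91}. The set of reduced traces in
Lemma~\ref{L:quaternion} comes from Eisentr\"ager's definition of integrality
at a prime~\cite{Eis05}. Poonen too detects characteristic~$0$ by finding a
definable set that shrinks when doubled.

A \defi{global field} is a finite extension of $\Q$ or of $\F_p(\tau)$. By a
\defi{place} we mean a nonarchimedean one, viewed as a valuation onto $\Z$.
``Almost all'' means all but finitely many. A form is \defi{isotropic} if it
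has a nontrivial zero. The next theorem collects the classical results that we
need.

\begin{theorem}\label{T:classical}\hfill
\begin{enumerate}
\item\label{I:Lang}
\textup{(Chevalley, Lang \cite{Lan52})}
Over a field of transcendence degree at most $r$ over a finite field, a form
of degree $d$ in more than $d^{r+1}$ variables is isotropic.
\item\label{I:Chebotarev}
\textup{(Frobenius, Chebotarev)}
For a monic irreducible separable polynomial of degree $>1$ over a global
field, there are infinitely many places at which its reduction has no root in
the residue field.
\item\label{I:LN}
\textup{(Lang--N\'eron \cite{LN59})}
If $E$ is an elliptic curve over an algebraically closed field $C$, and $M$ is
a finitely generated field extension of $C$, then the group $E(M)/E(C)$ is
finitely generated.
\item\label{I:quaternion}
\textup{(See \cite[\S14.6]{Voi21})}
For distinct places $v,v'$ of a global field $L$, there is a quaternion
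algebra $H$ over $L$ ramified at $v$ and $v'$ and nowhere else. A separable
quadratic extension of $L$ embeds in $H$ if it remains a field over both
completions $L_v$ and $L_{v'}$.
\end{enumerate}
\end{theorem}

We also quote two results that are inputs to~\cite{Poo07} as well. The first
follows from the Milnor conjecture \cite{Voe03,OVV07}, since the field in
question has $2$-cohomological dimension at most $r+2$.

\begin{theorem}[{see \cite[Fact~1.3(1)]{Pop02}}]\label{T:Milnor}
Over a finitely generated extension of $\Q(\sqrt{-1})$ of transcendence degree
$r$, every $m$-fold Pfister form with $m \ge r+3$ is isotropic.
\end{theorem}

\begin{theorem}[R.~Rumely \cite{Rum80}]\label{T:Rumely}
A single formula $\rho(t)$ defines the prime subfield in every global field.
\end{theorem}

\begin{remark}
For $r=0$, Theorem~\ref{T:Milnor} follows from the Hasse--Minkowski theorem.
We need $r>0$ only for Theorem~\ref{T:dependence} with $p=0$ and $n \ge 2$.
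\end{remark}

\section{Testing algebraic dependence over a global subfield}
\label{S:criterion}

The following notation is in force in Sections~\ref{S:criterion}
and~\ref{S:global}.
\begin{itemize}
\item $K$ is an infinite finitely generated field in which $-1$ is a square.
\item $\calL$ is the set of global subfields of $K$ that are relatively
algebraically closed in $K$.
\end{itemize}
Since $K$ is finitely generated, the relative algebraic closure of any global
subfield is finite over that subfield, and so belongs to $\calL$. If $p=0$,
then $\calL=\{k\}$. If $p>0$, then $k$ is finite, and each $t \in K-k$ lies in
exactly one member of $\calL$.

In any field, we set $d=2$ if $p \ne 2$ and $d=3$ if $p=2$; thus $d$ is a
prime different from $p$. For field elements $a_0,\ldots,a_n,b$, define a form
of degree $d$ in $2d^{n+1}$ variables by
\[
  q(a_0,\ldots,a_n;b) :=
  \sum_{e \in \{0,\ldots,d-1\}^{n+1}}
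  a_0^{e_0} \cdots a_n^{e_n} \, (X_e^d - b Y_e^d).
\]

\begin{definition}
For $S \subseteq K$ and $t_1,\ldots,t_n \in K$, let $D_S(t_1,\ldots,t_n)$ be
the statement
\[
  (\forall a,b,s_1,\ldots,s_n \in S) \quad
  q(a,\,t_1-s_1,\ldots,t_n-s_n;\,b) \text{ is isotropic over $K$.}
\]
\end{definition}

Given a formula for $S$, this is expressed by a formula independent of $K$,
because the value of $d$ is decided by whether $1+1=0$.

\begin{definition}
A subset $S$ of a global field $L$ is \defi{rich} in $L$ if for almost all
places $v$ of $L$ there is a nonzero $s \in S$ with $d \nmid v(s)$.
\end{definition}

A rich set is infinite, and $L$ is rich in itself. A set that is rich in $L$
is rich in every finite extension of $L$, because almost all ramification
indices are $1$ or a power of $p$, and hence are prime to $d$.

\begin{proposition}\label{P:criterion}
Let $S$ be a rich subset of $L \in \calL$, and let $n \ge 1$. Then
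$t_1,\ldots,t_n \in K$ are algebraically dependent over $L$ if and only if
$D_S(t_1,\ldots,t_n)$ holds.
\end{proposition}

\begin{proof}
If the $t_i$ are dependent, then the forms are isotropic already over
$L(t_1,\ldots,t_n)$, by Lemma~\ref{L:isotropic}.

Suppose that they are independent. We first choose the $s_i$. Complete the
$t_i$ to a transcendence basis $\vec{t}=(t_1,\ldots,t_N)$ of $K/L$. Write the
separable closure of $L(\vec{t}\,)$ in $K$ as $L(\vec{t},\theta)$, with
$\theta$ scaled so that its monic minimal polynomial $g(\vec{t},Y)$ lies in
$L[\vec{t},Y]$. Since $S$ is infinite, the discriminant of $g$ is nonzero at
some $\vec{s} \in S^N$. Let $L'$ be a finite extension of $L$ containing a
root of $g(\vec{s},Y)$. By Hensel's lemma, this simple root lifts to a root of
$g(\vec{s}+\vec{T},Y)$ in $R:=L'[[T_1,\ldots,T_N]]$. So there is an
$L$-embedding $L(\vec{t},\theta) \to \Frac R$ sending $t_i-s_i$ to $T_i$. It
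extends to an embedding of $K$ in the perfect closure $\Omega$ of $\Frac R$.

We now choose $b$ and $a$, using that $S$ is rich in $L'$. Take a nonzero
$b \in S$ whose valuation at some place of $L'$ is prime to $d$. Then $Y^d-b$
is irreducible over $L'$. By Theorem~\ref{T:classical}(\ref{I:Chebotarev}),
there are infinitely many places $v$ of $L'$ at which $b$ is a unit whose
residue is not a $d$-th power. For one of these $v$, richness gives a nonzero
$a \in S$ with $d \nmid v(a)$.

By Lemma~\ref{L:anisotropic}, $q(a,T_1,\ldots,T_n;b)$ is anisotropic over
$\Omega$. Hence $q(a,t_1-s_1,\ldots,t_n-s_n;b)$ is anisotropic over $K$.
\end{proof}

\section{Defining global subfields}\label{S:global}

\subsection{Elliptic curve lemmas}

For $u \in K$, let $S_u$ be the set of differences $x-u$, where $(x,y)$ runs
over the solutions in $K^2$ of
\begin{equation}\label{E:twist}
  \begin{cases}
    (u^3-u)\,y^2 = x^3-x & \text{if $p \ne 2$,}\\
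    y^2+y = x^3+u^3      & \text{if $p=2$.}
  \end{cases}
\end{equation}
Fix $L \in \calL$. We will show that some $S_u$ is a rich subset of $L$.

Let $\OO=\Z$ if $p=0$, and let $\OO=\F_p[\tau]$ for some $\tau \in L-k$ if
$p>0$. Put $L_0=\Frac \OO$, so that $L/L_0$ is finite. We consider only
$u=1/\pi$, where $\pi$ is one of the infinitely many prime elements of $\OO$.

Let $E$ be the elliptic curve over $\F$ given by $y^2=x^3-x$ if $p \ne 2$ and
by $y^2+y=x^3$ if $p=2$. Let $\Lbar$ be the algebraic closure of $L$ in an
algebraic closure of $K$, and choose $\eta_u$ with $(u,\eta_u) \in E(\Lbar)$.
Then \eqref{E:twist} is a quadratic twist of $E$: an isomorphism to $E$ is
\begin{equation}\label{E:untwist}
  (x,y) \longmapsto
  \begin{cases}
    (x,\ \eta_u y) & \text{if $p \ne 2$,}\\
    (x,\ y+\eta_u) & \text{if $p=2$.}
  \end{cases}
\end{equation}
Any extension of the $\pi$-adic valuation takes the value $-1$ on $u$, and
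hence $-3/2$ on $\eta_u$. So $L_0(\eta_u)/L_0$ is a separable quadratic
extension ramified at $\pi$.

\begin{lemma}\label{L:contained}
For almost all $\pi$, we have $S_u \subseteq L$.
\end{lemma}

\begin{proof}
Since $L$ is relatively algebraically closed in $K$, restriction identifies
$G:=\Aut(K\Lbar/K)$ with $\Aut(\Lbar/L)$. Define $\chi_u\colon G \to \{\pm1\}$
by the equation $\sigma(u,\eta_u)=\chi_u(\sigma)\cdot(u,\eta_u)$ in
$E(\Lbar)$. The character $\chi_u$ determines the field $L(\eta_u)$, whose
maximal separable subextension over $L_0$ is ramified at $\pi$ and at only
finitely many other places. So any given character equals $\chi_u$ for only
finitely many $\pi$.

The group $A:=E(K\Lbar)/E(\Lbar)$ is finitely generated, by
Theorem~\ref{T:classical}(\ref{I:LN}). It is torsion-free, since a point $Q$
with $mQ \in E(\Lbar)$ for some $m \ge 1$ is algebraic over $\Lbar$. Only
finitely many characters of $G$ have an eigenvector in the finite-dimensional
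space $A \tensor \Q$. Thus for almost all $\pi$, the character $\chi_u$ has
none.

For such a $\pi$, let $(x,y) \in K^2$ satisfy~\eqref{E:twist}. Its image
$Q \in E(K\Lbar)$ under~\eqref{E:untwist} satisfies
$\sigma Q=\chi_u(\sigma)Q$ for all $\sigma \in G$. Therefore $Q$ is zero in
$A$, and $x \in K \cap \Lbar = L$.
\end{proof}

\begin{lemma}\label{L:rich}
For almost all $\pi$, the set $S_u \cap L$ is rich in $L$.
\end{lemma}

\begin{proof}
It is enough to find a rich subset of the global field $\F(u)$ inside $S_u$.

Suppose that $p>0$. For each $m \ge 1$, equation~\eqref{E:twist} has a
solution with $x=u^{p^m}$: take $y=(u^3-u)^{(p^m-1)/2}$ if $p \ne 2$, and
$y=\sum_{j=0}^{m-1} u^{3 \cdot 2^j}$ if $p=2$. So $S_u$ contains $u^{p^m}-u$,
which is divisible exactly once by each irreducible polynomial of degree $m$
in $\F_p[u]$. This accounts for all places of $\F_p(u)$ but one.

Suppose that $p=0$. Let $E_u$ be the elliptic curve~\eqref{E:twist} over $\Q$,
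and let $P=(u,1) \in E_u(\Q)$. The $x$-coordinates of the torsion points of
$E(\Qbar)$ have bounded height \cite[VIII.9.3]{Sil09}, so $P$ has infinite
order for almost all $\pi$. Fix such a $\pi$, and let $\ell$ be any prime. The
group $E_u(\Q_\ell)$ has an open subgroup of finite index isomorphic to
$\Z_\ell$ \cite[VII.6.3]{Sil09}, so the closure of $\Z P$ is open. The function
$x-u$ is a local coordinate at $P$, so its values on $\Z P$ are dense in a
neighborhood of $0$ in $\Q_\ell$. In particular, some element of $S_u \cap \Q$
has odd $\ell$-adic valuation.
\end{proof}

\subsection{Defining the family $\calL$}

For $S \subseteq K$, put
\[
  S^\dagger := \{t \in K : D_S(t)\}.
\]
Enlarging $S$ can only shrink $S^\dagger$. By Proposition~\ref{P:criterion}
with $n=1$,
\begin{equation}\label{E:dagger}
  S^\dagger = L \qquad \text{whenever $S$ is a rich subset of $L \in \calL$.}
\end{equation}

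\begin{definition}
Let $\calF$ be the family of those sets $F=(S_u)^\dagger$, for $u \in K$, such
that $F$ is a subfield of $K$ and $F^\dagger=F$.
\end{definition}

Both the relation $t \in (S_u)^\dagger$ and the conditions imposed on $u$ are
given by formulas independent of $K$. So a formula may quantify over $\calF$,
by quantifying over $u$. The same formulas define a family of subfields in any
field whatsoever, and we call it $\calF$ there too.

\begin{proposition}\label{P:family}
If $K$ is an infinite finitely generated field in which $-1$ is a square, then
$\calF=\calL$.
\end{proposition}

\begin{proof}
Let $L \in \calL$. By Lemmas~\ref{L:contained} and~\ref{L:rich}, some $S_u$ is
a rich subset of $L$. Then \eqref{E:dagger} gives
$(S_u)^\dagger=L=L^\dagger$, so $L \in \calF$.

Conversely, let $F \in \calF$. If $F$ were finite, then for all $a,b,s \in F$
and $t \in K$, the subform $q(a;b)$ of $q(a,t-s;b)$ would be isotropic by
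Theorem~\ref{T:classical}(\ref{I:Lang}), and we would have
$F^\dagger=K \ne F$. So $F$ is infinite, and it contains a global field $F_0$.
Let $L \in \calL$ be the relative algebraic closure of $F_0$ in $K$. Since
$F_0$ is rich in $L$, we have $F=F^\dagger \subseteq F_0^\dagger=L$. Thus $F$
too is a rich subset of $L$, and $F=F^\dagger=L$.
\end{proof}

\section{Detecting elements of infinite multiplicative order}\label{S:roots}

For a quadratic form $f$ in four variables over a field $F$, put
\[
  X(F,f) := \{x_1 \in F : (\exists x_2,x_3,x_4 \in F)\; f(x_1,x_2,x_3,x_4)=1\}.
\]

\begin{lemma}\label{L:quaternion}
Let $L$ be a global field, and let $t \in L^\times$ satisfy $v(t)>0$ for some
place $v$. Then for some $f$ over $L$, the set $X=X(L,f)$ satisfies
$tX \subsetneq X$.
\end{lemma}

\begin{proof}
Choose a place $v'$ with $v'(t)=0$, and $c \in L$ with $v(c)=v'(c)=1$. Let $H$
be as in Theorem~\ref{T:classical}(\ref{I:quaternion}). Choose linear
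coordinates on $H$ of which the first is the reduced trace, and let
$f=c^{-1}\Nrd$. Then $X=\{\Trd z : z \in H,\ \Nrd z=c\}$. We claim that a
nonzero $x \in L$ lies in $X$ if and only if $v(x)>0$ and $v'(x)>0$. This will
give $tX \subseteq X$ and $c \in X - tX$.

If $v(x)>0$ and $v'(x)>0$, then $h(Z):=Z^2-xZ+c$ is separable and is
Eisenstein at both places. So the field $L[Z]/(h)$ embeds in $H$, and the
image of $Z$ shows that $x \in X$. If instead $v(x) \le 0$, say, then $h$
splits over $L_v$, because its Newton polygon has two slopes. An element $z$
of reduced trace $x$ and reduced norm $c$ would be a root of $h$ in the
division algebra $H \tensor L_v$, and hence would lie in $L_v$. Then
$c=\Nrd z=z^2$, contradicting $v(c)=1$.
\end{proof}

Let $\nu(t)$ be the following statement:
\begin{quote}
$t \ne 0$, and there exist $F \in \calF$ and a quadratic form $f$ in four
variables over $F$ such that $t\,X(F,f) \subsetneq X(F,f)$.
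\end{quote}
This is a formula, since $f$ is given by ten coefficients.

\begin{lemma}\label{L:nu}
Let $t$ be an element of a field $K$.
\begin{enumerate}
\item If $t$ is zero or a root of unity, then $\nu(t)$ is false.
\item Suppose that $K$ is finitely generated and that $-1$ is a square in $K$.
If $p=0$ and $t=2$, or if $p>0$ and $t \notin k$, then $\nu(t)$ is true.
\end{enumerate}
\end{lemma}

\begin{proof}
If $t^m=1$ with $m \ge 1$, and $tX \subseteq X$, then $X=t^mX \subseteq tX$.
This proves~(1). In~(2), $K$ is infinite, and $t$ has positive valuation at
some place of a field $L \in \calL$ containing it. Apply
Proposition~\ref{P:family} and Lemma~\ref{L:quaternion}.
\end{proof}

\section{Proofs of theorems}\label{S:proofs}

For any field $K$, the field $K(\sqrt{-1})$ is either $K$ itself or $K^2$ with
the usual complex multiplication rule, and one sentence decides which. So each
formula $\phi$ has a translation $\phi'$, independent of $K$, such that for
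tuples $\vec{t}$ from $K$,
\[
  K \models \phi'(\vec{t}\,) \iff K(\sqrt{-1}) \models \phi(\vec{t}\,).
\]
Passing to $K(\sqrt{-1})$ preserves the hypotheses of the four theorems, and
does not change the properties that they define. We therefore need to treat
only fields in which $-1$ is a square.

\begin{proof}[Proof of Theorem~\ref{T:characteristic}]
Take $\nu(1+1)$ and apply Lemma~\ref{L:nu}. In a field of positive
characteristic, $2$ is either zero or a root of unity.
\end{proof}

With this sentence available, our remaining formulas may have one clause for
$p=0$ and another for $p>0$.

\begin{proof}[Proof of Theorem~\ref{T:prime}]
By Proposition~\ref{P:family}, $\calF$ is a nonempty family of global fields.
With $\rho$ as in Theorem~\ref{T:Rumely}, take the formula saying that some
$L \in \calF$ contains $t$ and satisfies $\rho(t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:constants}]
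If $p=0$, then $k$ is the only member of $\calF$, by
Proposition~\ref{P:family}. If $p>0$, then $k$ is finite, so
Lemma~\ref{L:nu} shows that $\lnot\nu(t)$ defines $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:dependence}]
The case $n=0$ is trivial, and the case $n=1$ is Theorem~\ref{T:constants}.
Let $n \ge 2$. By Propositions~\ref{P:criterion} and~\ref{P:family}, the
elements $t_1,\ldots,t_n$ are algebraically dependent exactly when
\[
  \begin{cases}
    D_k(t_1,\ldots,t_n) & \text{if $p=0$,}\\
    t_1 \in k \ \lor\ (\exists L \in \calF)\,
      \bigl(t_1 \in L \ \land\ D_L(t_2,\ldots,t_n)\bigr) & \text{if $p>0$.}
  \end{cases}
\]
Indeed, if $p>0$ and $t_1 \notin k$, then $K$ is infinite, and the member of
$\calF$ containing $t_1$ is the relative algebraic closure of $\F(t_1)$. By
Theorem~\ref{T:constants}, both clauses are formulas.
\end{proof}

\appendix
\section{Diagonal forms}

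Here $d$ and $q$ are as in Section~\ref{S:criterion}. Lemmas of the following
kind are also used in \cite{Pop02} and~\cite{Poo07}.

\begin{lemma}\label{L:isotropic}
Let $L$ be a global field in which $-1$ is a square, and let $M$ be a finitely
generated extension of $L$ of transcendence degree less than $n$. Then
$q(a_0,\ldots,a_n;b)$ is isotropic over $M$ for all $a_0,\ldots,a_n,b \in M$.
\end{lemma}

\begin{proof}
If $p>0$, then $M$ has transcendence degree at most $n$ over $\F_p$, and the
form has $2d^{n+1}$ variables, so Theorem~\ref{T:classical}(\ref{I:Lang})
applies. If $p=0$, then either the form has a zero coefficient, or it is an
$(n+2)$-fold Pfister form and Theorem~\ref{T:Milnor} applies with
$r \le n-1$.
\end{proof}

\begin{lemma}\label{L:anisotropic}
Let $v$ be a place of a global field $L$, with residue field $\kappa$. Let
$a,b \in L^\times$ be such that $d \nmid v(a)$ and $b$ is a unit at $v$ whose
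residue is not a $d$-th power. Let $\Omega$ be the perfect closure of
$\Frac L[[T_1,\ldots,T_N]]$. Then $q(a,T_1,\ldots,T_n;b)$ is anisotropic over
$\Omega$ for each $n \le N$.
\end{lemma}

\begin{proof}
Order exponent vectors lexicographically. If a nonzero power series has lowest
term $c\,T_1^{m_1}\cdots T_N^{m_N}$, give it the value
$(m_1,\ldots,m_N,v(c))$. This defines a valuation $w$ on
$\Frac L[[T_1,\ldots,T_N]]$, with residue field $\kappa$ and with value group
$\Z^{N+1}$ ordered lexicographically. Extend $w$ to $\Omega$. The residue field
is still $\kappa$, since $\kappa$ is perfect. The value group $\Gamma$ is
$\Z^{N+1}$ if $p=0$ and $\Z[1/p]^{N+1}$ if $p>0$, so in both cases
$\Gamma/d\Gamma=(\Z/d\Z)^{N+1}$.

If $x,y \in \Omega$ are not both zero, then the hypothesis on $b$ gives
\[
  w(x^d-by^d)=d\min\{w(x),w(y)\} \in d\Gamma.
\]
The monomials $a^{e_0}T_1^{e_1}\cdots T_n^{e_n}$ with $0 \le e_i<d$ have
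distinct values modulo $d\Gamma$. Hence, when the form is evaluated at a
nonzero vector, at least one summand is nonzero, and the nonzero summands have
distinct values. Their sum is nonzero.
\end{proof}

\end{document}
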